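\documentclass[11pt]{article}
\usepackage[width=16.5cm, height=23cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\def\eps{\varepsilon}
\def\R{\mathbb R}
\def\d{\mathrm{d}}
\def\s{\mathrm{s}}
\def\un{\mathrm{u}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{hypothesis}{Hypothesis}[section]

\begin{document}

\title{Optimal persistence and rotation bounds for local stable and unstable manifolds in nonautonomous flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stable and unstable manifolds organise transport in unsteady flows, and the directions in which they leave a hyperbolic trajectory change when the velocity is perturbed. Balasuriya gave a leading-order formula for this change for small perturbations of a steady planar saddle. This article treats hyperbolic trajectories of unsteady flows in any dimension. Three quantities are determined exactly in terms of the exponential dichotomy constants: the size of velocity-gradient perturbation below which hyperbolicity always survives, the worst perturbed decay rates, and the largest rotation of the tangent spaces. The threshold is strictly larger than the classical roughness bound. Everywhere below it, the tangent spaces are given by a geometrically convergent series. The first term shows that the planar formula needs a correction involving the second derivative of the base flow. Finite-time error bounds and exact control conditions follow.
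\end{abstract}

\section{Introduction}
\label{sec:intro}

The stable and unstable manifolds of hyperbolic trajectories act as moving separators in unsteady fluid flows. Predicting how they respond to a change in the velocity matters both when that change is an error in measured data and when it is an agitation applied to promote mixing. In neither situation is the change infinitesimal. One therefore needs to know how large it may be before the manifolds are lost, and how far they can turn in the meantime.

Balasuriya \cite[Theorem~2.2]{balasuriya} considered an ${\mathcal O}(\eps)$ unsteady perturbation of a steady planar saddle. He expressed the rotation of the local manifolds as a weighted integral of the perturbing shear, with an ${\mathcal O}(\eps^2)$ error and an unspecified range of $\eps$. Haller and Kaundinya \cite{haller} have since derived formal expansions of any order for trajectories and invariant manifolds near a steady hyperbolic point in any dimension.

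Explicit ranges of validity come from the roughness of exponential dichotomies \cite{coppel,ju}. Suppose that the dichotomy has constants $K_{\s,\un}$ and rates $\lambda_\s<0<\lambda_\un$, and that the velocity gradient changes by at most $\delta$. The classical sufficient condition for the dichotomy to persist is
\begin{equation}
\delta\left(\frac{K_\s}{|\lambda_\s|}+\frac{K_\un}{\lambda_\un}\right)<1 \, ;
\label{eq:classical}
\end{equation}
see for example \cite[Theorem~2]{mendez}. For $K_{\s,\un}=K$ and $\lambda_\un=-\lambda_\s=\lambda$ this reads $\delta<\lambda/(2K)$. The same range is reached by the recent invariant manifold theory of Czaja, Kalita and Oliveira-Sousa \cite{czaja}, while \cite{carvalho,haller} require smaller $\delta$. Sharp results are known for special classes of dichotomies \cite{miklavcic,romanov,vinograd}, and are discussed in Section~\ref{sec:connect}.

This article finds the optimal condition in the Euclidean norm, for every dimension $n\ge2$ and all values of the four constants. For $n\ge3$, and also for $n=2$ when $K_\s=K_\un$, it is $\delta<\delta_*$, where $\delta_*$ is the smaller root of
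\begin{equation}
\big(1+|K_\s-K_\un|\big)\,\delta^2-\big(K_\s\lambda_\un+K_\un|\lambda_\s|\big)\,\delta+|\lambda_\s|\lambda_\un=0 \, .
\label{eq:threshold}
\end{equation}
Dropping the quadratic term gives (\ref{eq:classical}), which is therefore never optimal for a Euclidean saddle. Planar flows with $K_\s\ne K_\un$ have their own threshold, which is at least as large. Some values appear in Table~\ref{table:values}.

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c|}\hline
$(K_\s,K_\un)$ & {\bf Classical bound (\ref{eq:classical})} & {\bf Optimal, $n\ge3$} & {\bf Optimal, $n=2$}\\ \hline
$(1,1)$ & $1/2$ & $1$ & $1$\\ \hline
$(2,1)$ & $1/3$ & $1/2$ & $2\sqrt2/3$\\ \hline
$(K,K)$ & $1/(2K)$ & $K-\sqrt{K^2-1}$ & $K-\sqrt{K^2-1}$\\ \hline
\end{tabular}
\caption{Thresholds for $\delta$ when $\lambda_\un=-\lambda_\s=1$.}
\label{table:values}
\end{table}

Section~\ref{sec:hyperbolic} establishes persistence of the hyperbolic trajectory for $\delta<\delta_*$. Section~\ref{sec:directions} gives, on this whole range, a convergent series for the tangent spaces and a bound on their rotation. It also supplies an ${\mathcal O}(\eps)$ term which is absent from the formula in \cite{balasuriya}. The method is related to earlier work in Section~\ref{sec:connect}, and consequences for finite-time data and for control are drawn in Sections~\ref{sec:finite} and \ref{sec:control}. Section~\ref{sec:examples} shows that the additional term is needed, and that the threshold, the rates and the rotation bound are all best possible.

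\section{Framework and results}
\label{sec:theory}

Let $n\ge2$, and consider
\begin{equation}
\dot x=F(x,t):=f(x,t)+g(x,t) \, , \qquad x\in\R^n,\ t\in\R \, .
\label{eq:flow}
\end{equation}
The fields are measurable in $t$ and $\mathrm C^1$ in $x$, with derivatives which are continuous in $x$ uniformly in $t$. Vectors carry the Euclidean norm, and matrices the induced norm.

\begin{hypothesis}
\label{hyp:F}
The flow $\dot x=f(x,t)$ has a trajectory $a_0(t)$, $t\in\R$, such that:
\begin{itemize}
\item[(a)] $A(t):=Df(a_0(t),t)$ is bounded.
\item[(b)] The transition matrix $U$ of $\dot y=A(t)y$ has an exponential dichotomy. That is, there are nonzero projections $P(t)$ and $Q(t)=I-P(t)$ with $U(\tau,t)P(t)=P(\tau)U(\tau,t)$, and constants $K_{\s,\un}\ge1$ and $\lambda_\s<0<\lambda_\un$, such that
\begin{equation}
\|U(\tau,t)P(t)\|\le K_\s e^{\lambda_\s(\tau-t)}\ \ (\tau\ge t) \, , \qquad
\|U(\tau,t)Q(t)\|\le K_\un e^{\lambda_\un(\tau-t)}\ \ (\tau\le t) \, .
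\label{eq:dichotomy}
\end{equation}
\item[(c)] For some $\eps\ge0$ and $\delta,R>0$, one has $|g(a_0(t),t)|\le\eps$ for all $t$, and $\|DF(x,t)-A(t)\|\le\delta$ on the tube $|x-a_0(t)|\le R$.
\end{itemize}
\end{hypothesis}

The base flow need not be steady or incompressible. The number $\delta$ accounts both for $Dg$ and for the variation of $Df$ across the tube. Let $E_\s(t)$ and $E_\un(t)$ be the ranges of $P(t)$ and $Q(t)$, and put
\[
\gamma:=\lambda_\un-\lambda_\s \, , \quad K_+:=\max(K_\s,K_\un) \, , \quad K_-:=\min(K_\s,K_\un) \, , \quad
\phi:=\arcsin\frac1{K_-} \, , \quad r_0:=\sqrt{\frac{K_\un}{K_\s}} \, .
\]

The optimal constants come from an extremal problem for four vectors. A {\em configuration} is a quadruple $(v_\s,v_\un,z_\s,z_\un)$ of vectors in $\R^n$ with
\[
z_\s\cdot v_\s=z_\un\cdot v_\un=1 \, , \quad z_\s\cdot v_\un=z_\un\cdot v_\s=0 \, , \quad |v_{\s,\un}|\le1 \, , \quad |z_{\s,\un}|\le K_{\s,\un} \, .
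\]
Taking maxima over the compact set of configurations, define
\[
H(p,q):=\max\Big|\frac{p\,z_\s}{K_\s}-\frac{q\,z_\un}{K_\un}\Big|\,|p\,v_\s+q\,v_\un| \, , \qquad
h_\s(r):=\max|z_\un-r z_\s|\,|v_\s+r v_\un| \quad (r\ge0) \, ,
\]
and define $h_\un$ by interchanging $\s$ and $\un$.

\begin{lemma}[Extremal configurations]
\label{lemma:values}
Let $\ell(p,q):=(p^2+2|pq|\cos\phi+q^2)^{1/2}$.
\begin{itemize}
\item[(a)] If $n\ge3$, then $H(p,q)=p^2+2c|pq|+q^2$ with $c=\sqrt{(1+1/K_+)(1-1/K_-)}$, and
\[
h_\s(r)^2=\max_{\phi\le\psi\le\pi/2}\big(1+2r\cos\psi+r^2\big)\big(K_\un^2+2r\chi(\psi)+r^2K_\s^2\big) \, ,
\]
where $\chi(\psi):=\cos\psi\csc^2\psi+\sqrt{(K_\s^2-\csc^2\psi)(K_\un^2-\csc^2\psi)}$.
\item[(b)] If $n=2$, then
\[
H(p,q)=\ell\Big(\frac{K_-p}{K_\s},q\Big)\,\ell\Big(p,\frac{K_-q}{K_\un}\Big) \, , \qquad
h_\s(r)=K_-\max_{m\in\{1,\,K_\s/K_\un\}}\Big(\frac1m+2r\cos\phi+mr^2\Big) \, .
\]
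\item[(c)] If $K_\s=K_\un=K$, then $H=\ell^2$ and $h_{\s,\un}(r)=K\ell(1,r)^2$ for every $n$.
\end{itemize}
\end{lemma}

\begin{proof}
See Appendix~\ref{app:values}.
\end{proof}

\subsection{Persistence of the hyperbolic trajectory}
\label{sec:hyperbolic}

Define
\begin{equation}
G_\mu(p,q):=\frac{\mu-\lambda_\s}{K_\s}\,p^2+\frac{\lambda_\un-\mu}{K_\un}\,q^2 \, , \qquad
\Delta(\mu):=\min_{p^2+q^2=1}\frac{G_\mu(p,q)}{H(p,q)} \, , \qquad \delta_*:=\Delta(0) \, .
\label{eq:deltastar}
\end{equation}
The function $\Delta$ is concave, and is positive exactly on $(\lambda_\s,\lambda_\un)$. Thus for $\delta<\delta_*$ the set $\{\mu:\Delta(\mu)\ge\delta\}$ is an interval $[\tilde\lambda_\s,\tilde\lambda_\un]$ with $\lambda_\s<\tilde\lambda_\s<0<\tilde\lambda_\un<\lambda_\un$.

If $n\ge3$ or $K_\s=K_\un$, then $G_\mu-\delta H$ is a quadratic form in $(|p|,|q|)$. Its determinant shows that $\tilde\lambda_{\s,\un}$ are the two roots of
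\[
(\mu-\lambda_\s-K_\s\delta)(\lambda_\un-K_\un\delta-\mu)=(K_++1)(K_--1)\,\delta^2 \, ,
\]
and that $\delta_*$ is the smaller root of (\ref{eq:threshold}). In the remaining planar case, (\ref{eq:deltastar}) and Lemma~\ref{lemma:values}(b) give $\delta_*$ as the minimum of an explicit function of one variable.

For $\delta<\delta_*$, let $r_\s$ be the smallest positive root of $\delta h_\s(r)=\gamma r$, and define $r_\un$ likewise. To see that $r_\s$ exists, note that $h_\s(0)>0$, whereas
\[
h_\s(r_0)=r_0K_\s H(1,r_0)\le r_0K_\s G_0(1,r_0)/\delta_*=\gamma r_0/\delta_* \, .
\]
By Lemma~\ref{lemma:values}, $h_\s(r)^2/r^2$ is a maximum of nonnegative combinations of integer powers of $r$, and so is convex for $r>0$. Hence
\begin{equation}
r_\s<r_0 \, , \qquad\text{and}\qquad \delta h_\s(r)<\gamma r\quad\text{for } r_\s<r\le r_0 \, .
\label{eq:root}
\end{equation}
Symmetrically $r_\un<1/r_0$, so that $\varrho:=\max(r_\s/r_0,\,r_\un r_0)<1$. Put
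\[
\tilde K:=\frac{K_+(1+\varrho)^{1/2}}{(1-\varrho)^{3/2}} \, , \qquad
\Gamma:=\tilde K\left(\frac1{|\tilde\lambda_\s|}+\frac1{\tilde\lambda_\un}\right) .
\]

\begin{theorem}[Persistence]
\label{theorem:hyperbolic}
Assume Hypothesis~\ref{hyp:F} with $\delta<\delta_*$.
\begin{itemize}
\item[(a)] For every measurable $B$ with $\|B(t)\|\le\delta$, the equation
\begin{equation}
\dot y=[A(t)+B(t)]\,y
\label{eq:linear}
\end{equation}
has an exponential dichotomy with rates $\tilde\lambda_{\s,\un}$ and both constants equal to $\tilde K$. Its stable and unstable spaces $\tilde E_{\s,\un}(t)$ have the same dimensions as $E_{\s,\un}(t)$.
\item[(b)] If $\Gamma\eps<R$, exactly one trajectory $a(t)$ of (\ref{eq:flow}) stays in the tube for all $t$. It satisfies $|a(t)-a_0(t)|\le\Gamma\eps$. It is hyperbolic, since (a) applies to
\begin{equation}
B(t)=DF(a(t),t)-A(t) \, .
\label{eq:B}
\end{equation}
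\end{itemize}
\end{theorem}

\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

\subsection{Directions of the local manifolds}
\label{sec:directions}

When $B$ is given by (\ref{eq:B}), the stable manifold theorem identifies $\tilde E_{\s,\un}(t)$ with the tangent spaces at $a(t)$ to the stable and unstable manifolds in the time-slice $t$. The main result describes these spaces. For subspaces of equal dimension, $\angle(\tilde E,E)$ denotes the largest angle between a vector of $\tilde E$ and the space $E$.

\begin{theorem}[Manifold directions]
\label{theorem:directions}
In the setting of Theorem~\ref{theorem:hyperbolic}(a), the following hold for all $t\in\R$.
\begin{itemize}
\item[(a)] $\angle(\tilde E_\s(t),E_\s(t))\le\Theta_\s$, where $\Theta_\s\in(0,\pi/2]$ is defined by
\[
\cot\Theta_\s=\max\left\{0,\ \min_{0\le w\le\cot\phi}\left(\frac{1+w^2}{K_\s r_\s}-w\right)\right\} .
\]
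\item[(b)] $\tilde E_\s(t)=\{y+X(t)y:y\in E_\s(t)\}$, where $X=\sum_{k\ge1}X_k$,
\[
X_1={\mathcal I}[QBP] \, , \qquad
X_{k+1}={\mathcal I}\Big[QBX_k-X_kBP-\sum_{j=1}^{k-1}X_jBX_{k-j}\Big] \, ,
\]
and ${\mathcal I}[M](t):=-\int_t^\infty U(t,\tau)M(\tau)U(\tau,t)\,\d\tau$. The terms satisfy
\begin{equation}
\|X_k(t)\|\le\sqrt{K_\s K_\un}\,\left(\delta/\delta_*\right)^k \, .
\label{eq:terms}
\end{equation}
\end{itemize}
The same holds for $\tilde E_\un$ on interchanging $\s$ with $\un$ and $P$ with $Q$, and replacing $-\int_t^\infty$ by $\int_{-\infty}^t$.
\end{theorem}

\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

For small $\delta$ one has $\Theta_\s\sim K_\s K_\un\delta/\gamma$. For $K_\s=K_\un=1$, the bound is $\sin2\Theta_\s=2\delta/\gamma$ on the whole range $\delta<\min(|\lambda_\s|,\lambda_\un)$.

\begin{theorem}[Optimality]
\label{theorem:optimal}
Fix any $n\ge2$, $K_{\s,\un}\ge1$ and $\lambda_\s<0<\lambda_\un$. Each of the following occurs for some linear fields $f=A(t)x$ and $g=B(t)x$ which satisfy Hypothesis~\ref{hyp:F} with $a_0=0$ and $\eps=0$.
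\begin{itemize}
\item[(a)] For any given $\delta>\delta_*$, equation (\ref{eq:linear}) has a solution whose norm is bounded above and away from zero on $\R$. In particular, it has no exponential dichotomy.
\item[(b)] For any given $\delta<\delta_*$ and $\mu\in(\lambda_\s,\tilde\lambda_\s)\cup(\tilde\lambda_\un,\lambda_\un)$, it has a solution for which $e^{-\mu t}|y(t)|$ is bounded above and away from zero on $\R$.
\item[(c)] For any given $\delta<\delta_*$ and $\theta<\Theta_\s$, one has $\angle(\tilde E_\s(t),E_\s(t))>\theta$ at some time. The same is true of $\Theta_\un$.
\end{itemize}
\end{theorem}

\begin{proof}
See Section~\ref{sec:extremal}.
\end{proof}

In the setting of \cite{balasuriya}, the first term of the series takes the following form. Here $\perp$ denotes rotation by $+\pi/2$.

\begin{corollary}[Nearly autonomous planar flows]
\label{cor:planar}
Let $f\in\mathrm C^3$ be a steady planar field with a saddle $a_0$, eigenvalues $\lambda_{\s,\un}$ and unit eigenvectors $e_{\s,\un}$. Suppose $|g|+\|Dg\|+\|D^2g\|\le\eps$ on a fixed neighbourhood of $a_0$ for all $t$. Put
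\begin{align*}
a_1(t)&:=\int_{-\infty}^te^{\lambda_\s(t-\tau)}Pg(a_0,\tau)\,\d\tau-\int_t^\infty e^{\lambda_\un(t-\tau)}Qg(a_0,\tau)\,\d\tau \, , \\
\sigma_j(t)&:=e_j^\perp\cdot\Big(Dg(a_0,t)\,e_j+D^2f(a_0)[a_1(t),e_j]\Big) \, , \qquad j=\s,\un \, .
\end{align*}
Then the anticlockwise rotations of the local manifolds from $e_{\s,\un}$ are, uniformly in $t$,
\[
\theta_\s(t)=-\int_t^\infty e^{-\gamma(\tau-t)}\sigma_\s(\tau)\,\d\tau+{\mathcal O}(\eps^2) \, , \qquad
\theta_\un(t)=\int_{-\infty}^te^{-\gamma(t-\tau)}\sigma_\un(\tau)\,\d\tau+{\mathcal O}(\eps^2) \, .
\]
\end{corollary}

\begin{proof}
Fix $R$ so small that $\delta\le\delta_*/2$ for all small $\eps$. By Theorem~\ref{theorem:hyperbolic}, $y=a-a_0$ is ${\mathcal O}(\eps)$. It is therefore a bounded solution of $\dot y=Ay+g(a_0,t)+{\mathcal O}(\eps^2)$, and so $y=a_1+{\mathcal O}(\eps^2)$. Thus $B=Dg(a_0,t)+D^2f(a_0)[a_1,\cdot\,]+{\mathcal O}(\eps^2)$. Theorem~\ref{theorem:directions}, applied with a bound $\delta={\mathcal O}(\eps)$ on this $B$, gives $X=X_1+{\mathcal O}(\eps^2)$. The formula for $\theta_\s$ now follows from
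\[
\tan\theta_\s=\frac{e_\s^\perp\cdot Xe_\s}{1+e_\s\cdot Xe_\s}
\]
and the identity $e_\s^\perp\cdot Qy=e_\s^\perp\cdot y$. The unstable case is symmetric.
\end{proof}

Theorem~2.2 of \cite{balasuriya} has only the $Dg$ term in $\sigma_j$. The other term is the shear which the displaced trajectory picks up from the base flow. It vanishes if $g(a_0,\cdot)=0$, or if $D^2f(a_0)=0$. The latter holds for the Taylor--Green flow used in the numerical tests of \cite{balasuriya}, so those tests are unaffected.

\subsection{Connections to earlier estimates}
\label{sec:connect}

The proofs use the standard adapted (Lyapunov) seminorms
\[
N_\s(t,y):=\sup_{\tau\ge t}e^{-\lambda_\s(\tau-t)}|U(\tau,t)P(t)y| \, , \qquad
N_\un(t,y):=\sup_{\tau\le t}e^{-\lambda_\un(\tau-t)}|U(\tau,t)Q(t)y| \, ,
\]
and the indefinite function
\begin{equation}
V(t,y):=\frac{N_\un(t,y)^2}{K_\un}-\frac{N_\s(t,y)^2}{K_\s} \, .
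\label{eq:V}
\end{equation}
For constant symmetric $A$ and $K_{\s,\un}=1$, this is the usual quadratic cone function of inertial manifold theory \cite{zelik}. In that case the threshold corresponds to the sharp gap condition of Miklav\v{c}i\v{c} \cite{miklavcic} and Romanov \cite{romanov}, and the rotation bound is a time-dependent analogue of the Davis--Kahan $\sin2\Theta$ theorem \cite{daviskahan}. The Riccati equation behind Theorem~\ref{theorem:directions}(b) is classical, as is the smooth dependence of dichotomy spaces on small perturbations \cite{potzsche}. Vinograd \cite{vinograd} obtained exact roughness bounds for the classes of `strong' and `semistrong' dichotomies. No detailed comparison with those papers is made here, and special cases of the threshold, such as the steady planar one, may be contained in them.

The step which allows general constants here is that the supporting functionals of $N_{\s,\un}$, together with the normalised stable and unstable parts of a solution, form a configuration. This reduces (\ref{eq:linear}) to two scalar inequalities. Theorem~\ref{theorem:optimal} shows that nothing is lost in the reduction.

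Condition (\ref{eq:classical}) is described as optimal in \cite[Remark~1]{mendez}. There is no conflict, since that work allows arbitrary Banach norms. For example, take the norm $\max(|y_1|,|y_2|,|y_1+y_2|)$ and $A=\mathrm{diag}(\lambda_\s,\lambda_\un)$, for which $K_{\s,\un}=1$. The vector $y=(1/|\lambda_\s|,1/\lambda_\un)$ has norm $1/|\lambda_\s|+1/\lambda_\un$, while $Ay$ has norm $1$. A rank-one $B$ giving equality in (\ref{eq:classical}) therefore makes $A+B$ singular.

\subsection{Finite-time data}
\label{sec:finite}

If the velocity is known only on $[-T,T]$, the manifolds depend on how it is extended to $\R$. This dependence can be bounded without any expansion.

\begin{corollary}[Dependence on unknown data]
Let $F$ and $F'$ satisfy the assumptions of Theorem~\ref{theorem:hyperbolic}(b) with the same $f$, $a_0$ and constants. Suppose that they agree for $|t|\le T$, and that $DF$ is $M$-Lipschitz in $x$ on the tube. Put $\tilde\gamma:=\tilde\lambda_\un-\tilde\lambda_\s$. Then, for $|t|\le T$,
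\begin{align*}
|a'(t)-a(t)|&\le d(t):=2\tilde K\Gamma\eps\left(e^{\tilde\lambda_\s(T+t)}+e^{-\tilde\lambda_\un(T-t)}\right) , \\
\sin\angle(\tilde E'_\s(t),\tilde E_\s(t))&\le\tilde K^2\left(\frac{2\delta}{\tilde\gamma}\,e^{-\tilde\gamma(T-t)}+\frac{M\,d(t)}{|\tilde\lambda_\s|}\right) ,
\end{align*}
where primes refer to $F'$. The time-reversed estimate holds for the unstable spaces.
\end{corollary}

\begin{proof}
On $[-T,T]$, the difference $a'-a$ solves an equation of the form (\ref{eq:linear}) and has norm at most $2\Gamma\eps$. Propagating its stable part from $-T$ and its unstable part from $T$ gives the first bound. Now let $\tilde U$ and $\tilde Q$ belong to the variational equation along $a$, and let $y$ be a stable solution of the variational equation along $a'$. Variation of constants gives
\[
\tilde Q(t)y(t)=-\int_t^\infty\tilde U(t,\tau)\tilde Q(\tau)[B'(\tau)-B(\tau)]y(\tau)\,\d\tau \, .
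\]
Here $\|B'-B\|\le2\delta$ for $\tau>T$, and $\|B'-B\|\le Md(\tau)\le Md(t)e^{\tilde\lambda_\un(\tau-t)}$ for $t\le\tau\le T$. Integrating, and using $\mathrm{dist}(y,\tilde E_\s)\le|\tilde Qy|$, gives the second bound.
\end{proof}

\subsection{Exact control of manifold directions}
\label{sec:control}

The control laws of \cite{balasuriya,manifoldcontrol} are leading-order ones. Making a prescribed family of subspaces invariant is elementary; the issue is whether that family is the stable one. For $\delta<\delta_*$, the sign of (\ref{eq:V}) decides this.

\begin{corollary}[Exact control conditions]
Under the assumptions of Theorem~\ref{theorem:hyperbolic}(b), let $\hat a(t)$ be a curve in the tube and $\Pi(t)$ a family of orthogonal projections of rank $\dim E_\s$, both locally absolutely continuous. Suppose that $V(t,\cdot)\le0$ on the range of $\Pi(t)$ for all $t$. Then $a=\hat a$ and $\tilde E_\s$ is the range of $\Pi$ if and only if, for almost every $t$,
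\[
F(\hat a,t)=\dot{\hat a} \qquad\text{and}\qquad (I-\Pi)\,DF(\hat a,t)\,\Pi=\dot\Pi\,\Pi \, .
\]
The same holds for $\tilde E_\un$, with rank $\dim E_\un$ and $V\ge0$.
\end{corollary}

\begin{proof}
By uniqueness, the first condition is equivalent to $a=\hat a$. For a solution $y$ of the variational equation, the derivative of $(I-\Pi)y$ is $[(I-\Pi)DF-\dot\Pi]y$. Hence the second condition is equivalent to invariance of the range of $\Pi$. By Step~3 of Appendix~\ref{app:main}, any solution with $V\le0$ for all time lies in $\tilde E_\s$, and the dimensions agree.
\end{proof}

\section{Examples and optimality}
\label{sec:examples}

\subsection{Steady planar examples}

Consider the area-preserving flow with $f=(-x_1,\,x_2+x_1^2)$ and $g=(\eps,0)$, on a bounded neighbourhood of the origin. Since $Dg=0$, the formula of \cite[Theorem~2.2]{balasuriya} predicts $\theta_\s={\mathcal O}(\eps^2)$. However, the perturbed saddle is $(\eps,-\eps^2)$, and its stable eigenvector is $(1,-\eps)$. Thus $\theta_\s=-\arctan\eps$. This agrees with Corollary~\ref{cor:planar}, in which $a_1=(\eps,0)$, $\sigma_\s=2\eps$ and $\gamma=2$.

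Next, let $A$ be any constant planar saddle whose eigendirections meet at an angle $\phi$, so that $K_{\s,\un}=\csc\phi$. The squares of its singular values add to $\lambda_\s^2+\lambda_\un^2+\gamma^2\cot^2\phi$, and their product is $|\lambda_\s|\lambda_\un$. Their sum is therefore $\gamma\csc\phi$, and they are the two roots of (\ref{eq:threshold}). Hence $\delta_*$ is the smallest singular value of $A$, and a constant $B$ of norm $\delta_*$ makes $A+B$ singular. The threshold is thus attained for each individual saddle in the setting of \cite{balasuriya}.

\subsection{Extremal unsteady examples}
\label{sec:extremal}

This section proves Theorem~\ref{theorem:optimal}. Appending an orthogonal block $\lambda_\s I$ to $A$ preserves (\ref{eq:dichotomy}). By Lemma~\ref{lemma:values}, it therefore suffices to treat $n=2$, and $n=3$ with $K_\s\ne K_\un$.

Every configuration can be joined by a Lipschitz path of configurations to one with $z_j=v_j$ orthonormal. To do so, move the $z_j$ linearly to their projections on the plane of the $v_j$, turn the angle between the $v_j$ to $\pi/2$, and then lengthen the $v_j$ to $1$. None of these moves increases $|z_j|$. Any two configurations can therefore be joined, after reflecting one of them if necessary.

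\begin{lemma}[Realisation]
\label{lemma:realise}
Let $(v_\s,v_\un,z_\s,z_\un)(t)$, $t\in\R$, be a Lipschitz path of configurations, and let $b(t)\in\R^n$ be measurable. Let $\xi=(\xi_\s,\xi_\un)$ be a nowhere vanishing solution of
\begin{equation}
\dot\xi_j=\lambda_j\xi_j+z_j\cdot b \, , \qquad j=\s,\un \, .
\label{eq:model}
\end{equation}
Suppose that $y_0:=\xi_\s v_\s+\xi_\un v_\un$ satisfies $|b|\le\delta'|y_0|$ for some $\delta'<\delta$. Then for every $\eta>0$ there are a bounded $A$ satisfying (\ref{eq:dichotomy}) with $E_\s\perp z_\un$ and $E_\un\perp z_\s$, a matrix $B$ with $\|B(t)\|\le\delta$, and a solution $y$ of (\ref{eq:linear}) with $|y-y_0|\le\eta|y_0|$ on $\R$.
\end{lemma}

\begin{proof}
It suffices to find $A$ and $y$ with $|\dot y-Ay|\le\delta|y|$, and then put $B=(\dot y-Ay)y^\top/|y|^2$. In both dimensions take $A=\dot LL^{-1}+L\Lambda L^{-1}$ with $\Lambda$ constant and diagonal, so that $U(\tau,t)=L(\tau)e^{\Lambda(\tau-t)}L(t)^{-1}$.

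For $n=2$, let $L$ have columns $v_\s,v_\un$, and let $\Lambda=\mathrm{diag}(\lambda_\s,\lambda_\un)$. The matrices in (\ref{eq:dichotomy}) are $e^{\lambda_j(\tau-t)}v_j(\tau)z_j(t)^\top$, so the estimates hold. Moreover $\dot y_0-Ay_0=b$, and $y=y_0$ will do.

For $n=3$, assume by time reversal that $K_\s>K_\un$. Let $L$ have columns $v_\s$, $v_\un$ and $v_3:=z_\s\times z_\un$. The rows of $L^{-1}$ are $z_\s$, $z_\un$ and $z_3:=v_\s\times v_\un$. For large $\nu$, put $\lambda':=\lambda_\s-\nu^{-1/2}$, $\Lambda=\mathrm{diag}(\lambda',\lambda_\un,\lambda'-\nu)$ and $Q=v_\un z_\un^\top$. The unstable estimate holds as before. For $\sigma=\tau-t\ge0$,
\[
U(\tau,t)P(t)=e^{\lambda'\sigma}\Big[(1-e^{-\nu\sigma})\,v_\s(\tau)z_\s(t)^\top+e^{-\nu\sigma}L(\tau)L(t)^{-1}P(t)\Big] .
\]
Nonzero complementary projections in Euclidean space have equal norms, so $\|P\|\le K_\un$. The bracket thus has norm at most $(1-e^{-\nu\sigma})K_\s+e^{-\nu\sigma}(K_\un+C\sigma)$, where $C>0$ is independent of $\nu$. This is at most $K_\s$ for $\sigma\le\sigma_0:=(K_\s-K_\un)/C$, and at most $K_\s+C/\nu$ for all $\sigma$. Since $e^{-\sigma_0/\sqrt\nu}(K_\s+C/\nu)\le K_\s$ for large $\nu$, the stable estimate follows.

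Now put $y=y_0+\xi_3v_3$, with $\xi_3(t):=\int_{-\infty}^te^{(\lambda'-\nu)(t-\tau)}z_3(\tau)\cdot b(\tau)\,\d\tau$. The norms $|\xi|$ and $|y_0|$ are comparable, and $|\dot\xi|/|\xi|$ is bounded. Hence $|\xi_3|={\mathcal O}(|y_0|/\nu)$ uniformly in $t$. Finally $\dot y-Ay=b+\nu^{-1/2}\xi_\s v_\s$, whose norm is at most $\delta|y|$ for large $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:optimal}]
(a) Let $\xi^*$ minimise $G_0/H$, and let $\Phi=(v_\s,v_\un,z_\s,z_\un)$ attain $H(\xi^*)$. Form the $n\times2$ matrices $W=(v_\s,\,v_\un)$ and $Z=(z_\s/K_\s,\,-z_\un/K_\un)$. Interchanging $W$ and $Z$ gives a second configuration
\[
\Phi'=(v'_\s,v'_\un,z'_\s,z'_\un):=(z_\s/K_\s,\,-z_\un/K_\un,\,K_\s v_\s,\,-K_\un v_\un) \, .
\]
Let $O$ be an orthogonal matrix taking the direction of $W\xi^*$ to that of $Z\xi^*$. The quadratic form $G_0(\xi)-\delta_*(Z\xi)\cdot(OW\xi)$ is nonnegative and vanishes at $\xi^*$, so its gradient vanishes there. With $b_0:=\delta_*OW\xi^*$ and $b'_0:=\delta_*O^\top Z\xi^*$, this says that
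\begin{equation}
\lambda_j\xi_j^*+\tfrac12\big(z_j\cdot b_0+z'_j\cdot b'_0\big)=0 \, , \qquad j=\s,\un \, .
\label{eq:average}
\end{equation}
If necessary, reflect $\Phi'$ and $b_0'$ together so that $\Phi$ and $\Phi'$ can be joined.

For small $\eta$, take an $\eta$-periodic Lipschitz path which rests at each of $\Phi$ and $\Phi'$ for a fraction $(1-\eta)/2$ of the period. Let $b$ equal $b_0$ and $b_0'$ during these rests, and zero in transit. The periodic solution $\xi$ of (\ref{eq:model}) is bounded independently of $\eta$, and so is its derivative. By (\ref{eq:average}), its mean is $(1-\eta)\xi^*$. Hence $\xi=\xi^*+{\mathcal O}(\eta)$. As $|b_0|=\delta_*|W\xi^*|$ and $|b_0'|=\delta_*|Z\xi^*|$, it follows that $|b|\le(\delta_*+{\mathcal O}(\eta))|y_0|$. Lemma~\ref{lemma:realise} gives the required solution.

(b) Here $\Delta(\mu)<\delta$. Apply (a) with the rates $\lambda_{\s,\un}-\mu$, whose threshold is $\Delta(\mu)$, and add $\mu I$ to $A$.

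(c) Take $0<r<r_\s$, so that $\gamma r<\delta h_\s(r)$, and let $\Phi=(v_\s,v_\un,z_\s,z_\un)$ attain $h_\s(r)$. Put
\[
b_0:=-\gamma r\,\frac{z_\un-rz_\s}{|z_\un-rz_\s|^2} \, , \qquad \mu:=\lambda_\s+z_\s\cdot b_0 \, .
\]
Then $\mu r=\lambda_\un r+z_\un\cdot b_0$. Thus $\xi=e^{\mu t}(1,r)$ and $b=e^{\mu t}b_0$ solve (\ref{eq:model}) for the constant path $\Phi$, with $|b|/|y_0|=\gamma r/h_\s(r)<\delta$. The two equations for $\mu$ also give
\[
\mu\left(r^2/K_\un-1/K_\s\right)\ge G_0(1,r)-\delta H(1,r)>0 \, ,
\]
and so $\mu<0$, because $r<r_0$.

For $\psi\in[\pi/2,\pi-\phi]$, let $\Phi'$ be the configuration, lying in a plane, in which $v'_\s$ and $v'_\un$ meet at the angle $\psi$, with $|v'_\un|=1$ and $|v'_\s|=1/(K_\s\sin\psi)$. The angle between $v'_\s+r_\s v'_\un$ and $v'_\s$ has cotangent $(1+w^2)/(K_\s r_\s)-w$, where $w=-\cot\psi$. This is positive at $w=0$, so by continuity $\psi$ can be chosen to make the angle equal to $\Theta_\s$.

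Take a path equal to $\Phi'$ for $t\le-\eta$ and to $\Phi$ for $t\ge0$. Use the above $\xi$ and $b$ for $t\ge0$. For $t<0$, put $b=0$ and $\xi=(e^{\lambda_\s t},re^{\lambda_\un t})$. The solution $y$ from Lemma~\ref{lemma:realise} decays as $t\to\infty$, and so lies in $\tilde E_\s$. Since $E_\s(-\eta)\perp z'_\un$,
\[
\sin\angle\big(\tilde E_\s(-\eta),E_\s(-\eta)\big)\ge\frac{|z'_\un\cdot y(-\eta)|}{|z'_\un|\,|y(-\eta)|} \, .
\]
The right-hand side tends to $\sin\Theta_\s$ as $\eta\to0$ and $r\to r_\s$. Time reversal gives the statement for $\Theta_\un$.
\end{proof}

\section{Concluding remarks}

For given dichotomy constants, the persistence threshold, the perturbed rates and the largest rotation of the local manifolds have been determined in every dimension. The leading-order description of the manifold directions has been corrected, and extended to a series which converges everywhere below the threshold.

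Optimality here refers to the class of all flows with the given constants. A particular flow may tolerate more, and the unsteady extremal examples may be compressible and rapidly varying. Failure at $\delta=\delta_*$ itself has been shown only for $K_\s=K_\un$. The constants $\tilde K$ and $\Gamma$, the bound (\ref{eq:terms}) and the finite-time bounds are explicit, but are not claimed to be optimal.

\appendix
\section{Proof of Lemma~\ref{lemma:values} (Extremal configurations)}
\label{app:values}

Changing the signs of $v_\un$ and $z_\un$ shows that $H$ is even in each variable, so take $p,q\ge0$. In any configuration, let $\psi$ be the angle between $v_\s$ and $v_\un$, and let $m:=|v_\un|/|v_\s|$. Since $z_\s\perp v_\un$, one has $1=z_\s\cdot v_\s\le K_\s|v_\s|\sin\psi$. Similarly $1\le K_\un|v_\un|\sin\psi$. Therefore
\begin{equation}
\sin\psi\ge\sin\phi \, , \qquad \frac1{K_\un\sin\psi}\le m\le K_\s\sin\psi \, .
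\label{eq:shape}
\end{equation}

{\em The function $H$ for $n\ge3$.} By symmetry assume $K_\s\ge K_\un$, and put $n_j:=z_j/K_j$. Then $|v_\s+n_\s|^2\le2(1+1/K_\s)$ and $|v_\un-n_\un|^2\le2(1-1/K_\un)$. Hence
\[
v_\s\cdot v_\un-n_\s\cdot n_\un=(v_\s+n_\s)\cdot(v_\un-n_\un)\le2c \, ,
\]
and so
\[
|pn_\s-qn_\un|\,|pv_\s+qv_\un|\le\tfrac12\big(|pn_\s-qn_\un|^2+|pv_\s+qv_\un|^2\big)\le p^2+2cpq+q^2 \, .
\]
For equality, define $\omega_j\in[0,\pi/4)$ by $\cos2\omega_j=1/K_j$. Choose unit vectors $e,e',e''\in\R^3$ with $e',e''\perp e$ and $e'\cdot e''=\tan\omega_\un/\tan\omega_\s$, read as $1$ if $K_\s=K_\un$. Put
\[
v_\s,\,n_\s=e\cos\omega_\s\pm e'\sin\omega_\s \, , \qquad v_\un,\,n_\un=e''\cos\omega_\un\pm e\sin\omega_\un \, ,
\]
with the upper signs for the $v_j$. These unit vectors define a configuration, and $v_\s\cdot v_\un=-n_\s\cdot n_\un=2\cos\omega_\s\sin\omega_\un=c$.

{\em The function $h_\s$ for $n\ge3$.} Adding components in four new mutually orthogonal directions makes $|v_j|=1$ and $|z_j|=K_j$. This changes no inner product between distinct vectors, and does not decrease $|z_\un-rz_\s|\,|v_\s+rv_\un|$. The projections of the $z_j$ on the plane of the $v_j$ then have length $\csc\psi$ and inner product $-\cos\psi\csc^2\psi$. Hence $-z_\s\cdot z_\un\le\chi(\psi)$. Equality holds when the components normal to the plane point in opposite directions, which can be arranged in $\R^3$ whenever $\sin\psi\ge\sin\phi$. Replacing an obtuse $\psi$ by $\pi-\psi$ does not decrease either factor. This proves (a).

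{\em The case $n=2$.} The $z_j$ are now the dual basis of the $v_j$. For $\alpha,\beta\ge0$, it follows that
\[
|\alpha z_\s-\beta z_\un|^2\,|pv_\s+qv_\un|^2=
\frac{\beta^2/m+2\alpha\beta\cos\psi+\alpha^2m}{\sin\psi}\cdot\frac{p^2/m+2pq\cos\psi+q^2m}{\sin\psi} \, .
\]
Again one may take $\psi\le\pi/2$. The product is convex in $m$, and so is largest at an endpoint in (\ref{eq:shape}). At either endpoint, each factor is a nonnegative combination of $1$, $\cot\psi$ and $\csc^2\psi$, and so is largest at $\psi=\phi$. This leaves $m=K_-/K_\un$ and $m=K_\s/K_-$, which are the numbers $1$ and $K_\s/K_\un$ in some order. They are realised by configurations with $(|v_\s|,|v_\un|)=(1,K_-/K_\un)$ and $(K_-/K_\s,1)$ respectively. With $(\alpha,\beta)=(p/K_\s,q/K_\un)$, both give the stated $H$. With $(\alpha,\beta,p,q)=(r,1,1,r)$, they give the stated $h_\s$. This proves (b).

Finally, if $K_\s=K_\un=K$, then $c=\cos\phi$ and $\chi(\psi)=K^2-1/(1+\cos\psi)$. The maximum in (a) is therefore at $\psi=\phi$, where $\chi=K^2\cos\phi$. Both (a) and (b) reduce to (c). \hfill$\Box$

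\section{Proof of Theorems~\ref{theorem:hyperbolic} and \ref{theorem:directions} (Persistence and directions)}
\label{app:main}

Time reversal interchanges the stable and unstable objects, so statements about $\tilde E_\un$ follow from those about $\tilde E_\s$.

\medskip\noindent{\em Step 1: reduction to two scalar inequalities.}
The definitions of the seminorms give
\[
|Py|\le N_\s(t,y)=N_\s(t,Py)\le K_\s|y| \, , \qquad |Qy|\le N_\un(t,y)=N_\un(t,Qy)\le K_\un|y| \, .
\]
With $C:=\gamma+\sup_t\|A(t)\|$, they also give, for $\sigma\ge0$,
\begin{equation}
\begin{aligned}
e^{-C\sigma}N_\s(t-\sigma,y)&\le N_\s\big(t,U(t,t-\sigma)y\big)\le e^{\lambda_\s\sigma}N_\s(t-\sigma,y) \, , \\
e^{-C\sigma}N_\un(t+\sigma,y)&\le N_\un\big(t,U(t,t+\sigma)y\big)\le e^{-\lambda_\un\sigma}N_\un(t+\sigma,y) \, .
\end{aligned}
\label{eq:seminorms}
\end{equation}
In particular, $N_{\s,\un}$ are locally Lipschitz in $(t,y)$.

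Let $y$ solve (\ref{eq:linear}), and put $p(t):=N_\s(t,y(t))$ and $q(t):=N_\un(t,y(t))$. At a given time, write $y=pv_\s+qv_\un$ with $v_j\in E_j(t)$ and $N_j(t,v_j)=1$. If $p$ or $q$ vanishes, any such $v_j$ will do. By the Hahn--Banach theorem, there is $z_j$ with $z_j\cdot v_j=1$ and $|z_j\cdot w|\le N_j(t,w)$ for all $w\in\R^n$. Then $|v_j|\le1$, $|z_j|\le K_j$, $z_\s\perp E_\un$ and $z_\un\perp E_\s$. These four vectors thus form a configuration.

For almost every $t$, both $p$ and $q$ are differentiable, and $U(t,t\mp\sigma)y(t\mp\sigma)=y(t)\mp\sigma B(t)y(t)+o(\sigma)$. By (\ref{eq:seminorms}),
\[
e^{\lambda_\s\sigma}p(t-\sigma)\ge p(t)-\sigma z_\s\cdot By+o(\sigma) \, , \qquad
e^{-\lambda_\un\sigma}q(t+\sigma)\ge q(t)+\sigma z_\un\cdot By+o(\sigma) \, .
\]
Letting $\sigma\downarrow0$ yields
\[
\dot p\le\lambda_\s p+z_\s\cdot By \, , \qquad \dot q\ge\lambda_\un q+z_\un\cdot By \, .
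\]
Since $|By|\le\delta|pv_\s+qv_\un|$, the functions $V=q^2/K_\un-p^2/K_\s$ and, where $p>0$, $r=q/p$ satisfy
\begin{equation}
\tfrac12\dot V-\mu V\ge G_\mu(p,q)-\delta H(p,q) \, , \qquad \dot r\ge\gamma r-\delta h_\s(r) \, .
\label{eq:key}
\end{equation}
Thus $e^{-2\mu t}V$ is nondecreasing for every $\mu\in[\tilde\lambda_\s,\tilde\lambda_\un]$, including $\mu=0$.

\medskip\noindent{\em Step 2: invariant spaces.}
Let $\tilde U$ be the transition matrix of (\ref{eq:linear}), and put $E^T(t):=\tilde U(t,T)E_\s(T)$. As $V\le0$ on $E_\s(T)$, monotonicity gives $V\le0$ on $E^T(t)$ for $t\le T$. Choose $T_k\to\infty$ such that $E^{T_k}(0)$ converges in the Grassmannian. The limits $\tilde E_\s(t)$ of $E^{T_k}(t)$ form an invariant family of dimension $\dim E_\s$, on which $V\le0$ for all $t$.

Along any nonzero solution with $V\le0$ for all $t$, one has $p>0$ and $r\le r_0$. Suppose $r(t_0)>r_\s$. By (\ref{eq:root}) and (\ref{eq:key}), $r$ then increases at a rate bounded away from zero until it exceeds $r_0$, a contradiction. Hence $q\le r_\s p$ along every such solution. Symmetrically, there is an invariant family $\tilde E_\un(t)$ of dimension $\dim E_\un$ on which $p\le r_\un q$.

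\medskip\noindent{\em Step 3: the dichotomy.}
Put $\hat N_j:=N_j/\sqrt{K_j}$, so that $\hat N_j(y)\le\sqrt{K_+}\,|y|$ and $V=\hat N_\un^2-\hat N_\s^2$. By Step~2, $\hat N_\un\le\varrho\hat N_\s$ on $\tilde E_\s$ and $\hat N_\s\le\varrho\hat N_\un$ on $\tilde E_\un$. Since $\varrho<1$, the two spaces are complementary. If $y=y_\s+y_\un$ is the corresponding splitting, then
\[
\hat N_\s(y_\s)\le\hat N_\s(y)+\varrho\hat N_\un(y_\un)\le\hat N_\s(y)+\varrho\hat N_\un(y)+\varrho^2\hat N_\s(y_\s) \, ,
\]
and so $\hat N_\s(y_\s)\le\sqrt{K_+}\,|y|/(1-\varrho)$. Along the solution through $y_\s$,
\[
(1-\varrho^2)\hat N_\s^2\le-V\le\hat N_\s^2 \, , \qquad |y_\s|\le\sqrt{K_+}\,(1+\varrho)\hat N_\s \, ,
\]
and $-e^{-2\tilde\lambda_\s t}V$ is nonincreasing. Together these give $|y_\s(\tau)|\le\tilde Ke^{\tilde\lambda_\s(\tau-t)}|y(t)|$ for $\tau\ge t$. With the symmetric estimate, this proves Theorem~\ref{theorem:hyperbolic}(a).

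It follows that $\tilde E_\s$ consists exactly of the solutions which are bounded in forward time. It is therefore independent of the sequence $T_k$, and $E^T(t)\to\tilde E_\s(t)$ as $T\to\infty$. The decay argument applies to every solution with $V\le0$ for all time, so all such solutions lie in $\tilde E_\s$.

\medskip\noindent{\em Step 4: the trajectory.}
For continuous $y:\R\to\R^n$ with $|y|\le R$, put $B_y(t):=\int_0^1DF(a_0+\sigma y,t)\,\d\sigma-A(t)$, so that $\|B_y\|\le\delta$. By Step~3, the equation
\[
\dot w=(A+B_y)w+g(a_0(t),t)
\]
has a unique bounded solution $w={\mathcal T}y$, and $|w|\le\Gamma\eps$. The curve $a_0+y$ solves (\ref{eq:flow}) exactly when ${\mathcal T}y=y$. The functions ${\mathcal T}y$ are uniformly bounded and uniformly Lipschitz, and so form a relatively compact set for locally uniform convergence. If $y_k\to y$, every limit point of ${\mathcal T}y_k$ is a bounded solution of the limiting equation, so ${\mathcal T}$ is continuous. The Schauder--Tychonoff theorem gives a fixed point. The difference of two trajectories in the tube is a bounded solution of an equation of the form (\ref{eq:linear}), and hence vanishes. This proves Theorem~\ref{theorem:hyperbolic}(b).

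\medskip\noindent{\em Step 5: the angle.}
A nonzero vector of $\tilde E_\s(t)$ is a multiple of $v_\s+rv_\un$, with $v_\s\in E_\s(t)$ and $0\le r\le r_\s$. Let $\theta$ be the angle between $v_\s+rv_\un$ and $v_\s$. If $r>0$, then (\ref{eq:shape}) gives
\[
\cot\theta=\frac1{rm\sin\psi}+\cot\psi\ge\frac{1+\cot^2\psi}{K_\s r_\s}-|\cot\psi| \, , \qquad |\cot\psi|\le\cot\phi \, .
\]
The angle between the vector and $E_\s(t)$ is at most $\min(\theta,\pi/2)\le\Theta_\s$. This proves Theorem~\ref{theorem:directions}(a).

\medskip\noindent{\em Step 6: the series.}
Replace $B$ by $\zeta B$, with $\zeta\in\mathbb C$ and $|\zeta|<\delta_*/\delta$, and work in $\mathbb C^n$. Real matrices keep their norms. Steps 1--3 hold with the complex Hahn--Banach theorem and real parts of Hermitian products, provided that complex configurations obey the same bounds $H$ and $h_{\s,\un}$.

For $n\ge3$ they do, since they are real configurations in $\R^{2n}$ and Lemma~\ref{lemma:values}(a) is independent of the dimension. For $n=2$, the Gram matrix of the $z_j$ is the inverse of that of the $v_j$. Replacing $\langle v_\s,v_\un\rangle$ by its modulus therefore gives a real planar configuration with the same four lengths. For $\alpha,\beta,p,q\ge0$, this replacement decreases neither $|\alpha z_\s-\beta z_\un|$ nor $|pv_\s+qv_\un|$, as required.

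Since $V\le0$ on $E^T(t)$, this space meets $E_\un(t)$ trivially. It is thus the graph over $E_\s(t)$ of a matrix $X^T=QX^TP$, which is holomorphic in $\zeta$ because $\tilde U$ is. For any vector $w$, the vector $y=Pw+X^Tw$ lies in $E^T(t)$, so
\[
|X^Tw|\le N_\un(t,y)\le r_0N_\s(t,y)=r_0N_\s(t,w)\le\sqrt{K_\s K_\un}\,|w| \, .
\]
By Step~3, $X^T$ converges for each $\zeta$ to the matrix $X$ whose graph is $\tilde E_\s(t)$. By Vitali's theorem $X$ is holomorphic in $\zeta$, with the same bound, and it vanishes at $\zeta=0$. Cauchy's estimates give $X=\sum_{k\ge1}\zeta^kX_k$, with coefficients satisfying (\ref{eq:terms}).

It remains to identify the coefficients. Differentiating $(Q-X)y=0$ along solutions in $\tilde E_\s$ gives the Riccati equation
\[
\dot X=AX-XA+\zeta\,(Q-X)B(P+X) \, .
\]
By (\ref{eq:dichotomy}), $\|U(t,\tau)X(\tau)U(\tau,t)\|\le K_\s K_\un e^{-\gamma(\tau-t)}\|X(\tau)\|$, which tends to zero as $\tau\to\infty$. Integrating therefore gives $X=\zeta\,{\mathcal I}[(Q-X)B(P+X)]$. The series converges uniformly in time, so powers of $\zeta$ may be compared. This gives the stated recursion, and setting $\zeta=1$ proves Theorem~\ref{theorem:directions}(b). \hfill$\Box$

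\end{document}
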